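\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\length}{length}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\scrO}{\EuScript{O}}
\newcommand{\scrJ}{\EuScript{J}}
\newcommand{\scrF}{\EuScript{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ach}{\mathrm{A}_1}
\newcommand{\Msf}{\mathsf{M}}

\begin{document}

\title{GV invariants of flops via curves of genus zero}
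\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nabijou and Wemyss proved that the Gopakumar--Vafa (GV) invariant of a curve class on a smooth $3$-fold flopping contraction is non-zero exactly when the class is a restricted positive root. We give a short proof which uses no simultaneous resolution, no Weyl group and no case analysis. It has two steps: (1) the restricted positive roots are the classes of the curves of arithmetic genus zero, with one curve in each class, and (2) the GV invariant is the length of the Hilbert scheme at this curve. As applications we recover the pole locus of the quantum potential, and the change of the GV invariants under a flop.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent When the neighbourhood of a flopping curve is deformed generically, the curve breaks into finitely many $(-1,-1)$-curves, and the Gopakumar--Vafa (GV) invariants count these by class. The counts are delicate, but Nabijou and Wemyss \cite{NW} showed that the classes which occur can be read off from a Dynkin diagram.

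This note proves their theorem without describing the deformation. Each class which occurs is already carried by one distinguished curve in the original $3$-fold, and Serre duality prevents that curve from disappearing.

\subsection{Gopakumar--Vafa: restricted roots}
Let $f\colon X\to U$ be a germ of a smooth $3$-fold flopping contraction, with any number of exceptional curves. A general hyperplane section of $U$ determines an ADE diagram $\Delta$, and a subset $I\subset\Delta$ whose complement $I^c$ indexes the exceptional curves $C_i$. There is then a map
\[
\pi\colon\bigoplus_{j\in\Delta}\ZZ\alpha_j\longrightarrow \Ach(X)=\bigoplus_{i\in I^c}\ZZ C_i,
\qquad
\sum_{j\in\Delta}a_j\alpha_j\longmapsto\sum_{i\in I^c}a_iC_i
\]
from the root lattice to the group of curve classes. A \emph{restricted positive root} is a non-zero class of the form $\pi(\alpha)$, with $\alpha$ a positive root. Write $n_\beta$ for the GV invariant of $\beta\in\Ach(X)$, whose definition is recalled in Subsection~\ref{sec:pert}.

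\begin{thm}[{\ref{cor:main}; \cite[Theorem~1.2]{NW}}]\label{intro:main}
The classes $\beta\in\Ach(X)$ with $n_\beta\neq0$ are exactly the restricted positive roots.
\end{thm}

By a \emph{curve} we mean a compact subscheme $D$ of dimension one, which need not be reduced, connected or pure. It has \emph{genus zero} if $\chi(\scrO_D)=1$. Theorem~\ref{intro:main} follows at once from the two parts of the next result.

\begin{thm}[\ref{prop:roots}, \ref{thm:length}]\label{intro:refined}
Let $\Hilb_\beta(X)$ be the Hilbert scheme of genus zero curves of class $\beta$ in $X$.
\begin{enumerate}
\item $\Hilb_\beta(X)$ has exactly one point if $\beta$ is a restricted positive root, and is empty otherwise.
\item The length of $\Hilb_\beta(X)$ is $n_\beta$.
\end{enumerate}
\end{thm}

\begin{example}\label{ex:running}
In \cite[Example~1.1]{NW}, $\Delta=E_8$ and $I^c=\{3,8\}$ in Bourbaki's numbering. Writing $ab$ for $aC_3+bC_8$, the restricted positive roots are
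\[
10,\quad 20,\quad 30,\quad 01,\quad 11,\quad 21,\quad 31,\quad 41,\quad 42.
\]
Thus $X$ contains nine genus zero curves. The first three are supported on $C_3$, and they account for the three multiplicities which \cite{NW} attach to the corresponding wall of the movable cone.
\end{example}

\subsection{Relation to earlier work}
The proof in \cite{NW} follows Bryan--Katz--Leung \cite{BKL}. It realises $X$ as a slice of a simultaneous partial resolution, uses Katz--Morrison \cite[Theorem~1]{KaM} to express the discriminant in terms of root hyperplanes, sorts these into orbits of a parabolic subgroup, and intersects with a perturbed classifying map. The orbits are found type by type, with a finite check in type $E$. That step can be made uniform, as it is a case of Oshima's lemma (see \cite{DL}). It can also be bypassed by writing $n_\beta$ as the vanishing order of a product of roots, as Karmazyn--Pan \cite{KP} do for irreducible curves. In each of these versions, however, the link between roots and curves is imported from the theory of simultaneous resolution. Van Garderen \cite{vG} proves the vanishing half of Theorem~\ref{intro:main} in another way, which also covers non-isolated singularities, using tilting theory and stability for noncommutative resolutions.

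Here the link between roots and curves is the adjunction formula on a single surface. Apart from the results needed to state the theorem, the proof uses only standard facts on rational singularities, Hilbert schemes and Serre duality.

Both parts of Theorem~\ref{intro:refined} have precedents. For an irreducible flopping curve, (1) is due to Katz \cite[Lemma~3.2 and Proposition~3.3]{Ka}. We reuse his argument for uniqueness, and his remark that $h^0$ can be bounded by pulling back to the minimal resolution. Bryan--Gholampour \cite[Lemma~2.4]{BG} related $\chi=1$ to positive roots by adjunction, on the partial resolutions with only $A_1$ points which arise from polyhedral singularities. They lift a curve to the minimal resolution by an explicit rounding formula. We use the scheme-theoretic preimage instead, which works for every $I$ and needs no computation. For an irreducible curve, (2) is proved in \cite[Section~2]{BKL} by means of simultaneous partial resolution. Our proof is an elementary case of the deformation invariance of Donaldson--Thomas invariants \cite{Th}, whose relevance is noted at the end of \cite[Section~3]{Ka}.

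\subsection{Applications}
Section~\ref{sec:apps} deduces the two other enumerative theorems of \cite{NW}, namely the description of the poles of the quantum potential (Corollary~\ref{cor:poles}), and the rule for the GV invariants of a flop (Corollary~\ref{cor:flop}). In the second, the transformation matrix is read directly from the list of restricted roots. The construction of flops from classifying maps \cite[Theorem~1.4]{NW} is not needed for this, and we do not reprove it.

\subsection*{Conventions}
We work over $\CC$. As in \cite{BKL}, germs are represented by small analytic neighbourhoods, since this is where perturbations are defined. Accordingly, subscheme means closed complex subspace, and Hilbert scheme means Douady space. The spaces $\Hilb_\beta(X)$ depend only on the formal neighbourhood of the exceptional locus, so it makes no difference if the singularity is presented by a complete local ring, as in \cite{NW}.

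\section{Root theory and curves of genus zero}

\noindent Throughout, $U$ is a small Stein neighbourhood of an isolated cDV point $p$, and $f\colon X\to U$ is a projective crepant resolution. Thus $U$ has rational singularities, $\omega_X$ is trivial, $f^{-1}(p)$ has dimension one, and $f$ is an isomorphism elsewhere.

\subsection{Functions on curves}
The following lemma will be applied to $X$, to a surface, and to the deformations of $X$.

\begin{lemma}\label{lem:functions}
Let $V\to B$ be a resolution of a Stein space with rational singularities, with fibres of dimension at most one, and let $D\subset V$ be a non-empty compact subscheme. Then $\HH^k(\scrO_D)=0$ for $k>0$, so that $\chi(\scrO_D)=h^0(\scrO_D)\geq1$. If equality holds, then $D$ is contained in a scheme-theoretic fibre of $V\to B$.
\end{lemma}

\begin{proof}
By the Leray spectral sequence, $\HH^1(\scrO_V)=0$, and coherent sheaves on $V$ have no cohomology in degrees $\geq2$. The first claim follows from the ideal sheaf sequence of $D$. If $h^0(\scrO_D)=1$, then every function on $B$ pulls back to a constant on $D$, and so $D\to B$ factors through a reduced point.
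\end{proof}

\subsection{Elephants}
Let $S\subset U$ be a general hyperplane section through $p$, and let $Y\subset X$ be its scheme-theoretic preimage. By Reid \cite[(1.14)]{Re}, $S$ has an ADE singularity, $Y$ is a normal surface with at worst ADE singularities, and the minimal resolution of $S$ factors as
\[
Z\xrightarrow{\ \rho\ }Y\longrightarrow S.
\]
This defines the Dynkin data: $\Delta$ is the dual graph of the exceptional curves $\alpha_j\subset Z$, the subset $I$ indexes those contracted by $\rho$, and $C_i=\rho(\alpha_i)$ for $i\in I^c$. The map $\rho$ is an isomorphism over the complement of a finite subset of $Y$, and $\pi$ is the pushforward of cycles along $\rho$.

The intersection matrix of the $\alpha_j$ is minus the Cartan matrix, so the positive roots are the effective divisors $\alpha=\sum a_j\alpha_j$ with $\alpha^2=-2$. As $K_Z$ is trivial, Lemma~\ref{lem:functions} and adjunction give $h^0(\scrO_\alpha)=\chi(\scrO_\alpha)=-\alpha^2/2$ for every effective $\alpha\neq0$. Hence
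\begin{equation}\label{eq:root}
\alpha\text{ is a positive root}\iff \HH^0(\scrO_\alpha)=\CC.
\end{equation}

\subsection{Restricted roots}
It remains to transport \eqref{eq:root} along $\rho$, by taking images in one direction and preimages in the other.

\begin{prop}\label{prop:roots}
There is a genus zero curve of class $\beta$ in $X$ if and only if $\beta$ is a restricted positive root. In that case the curve is unique.
\end{prop}

\begin{proof}
($\Leftarrow$) Let $\alpha$ be a positive root with $\pi(\alpha)=\beta\neq0$. Its scheme-theoretic image $D\subset Y$ is a curve of class $\beta$, and $\scrO_D\subseteq\rho_*\scrO_\alpha$. By \eqref{eq:root} we get $\HH^0(\scrO_D)=\CC$, so $D$ has genus zero by Lemma~\ref{lem:functions}.

\smallskip\noindent
($\Rightarrow$) Let $D$ be a genus zero curve of class $\beta$. By Lemma~\ref{lem:functions}, $\HH^0(\scrO_D)=\CC$ and $D\subseteq f^{-1}(p)\subset Y$ as schemes. Let $\scrJ\subset\scrO_Y$ be its ideal, let $D'\subset Z$ be the preimage of $D$, defined by $\scrJ\scrO_Z$, and let $\alpha\subseteq D'$ be the divisorial part of $D'$. Then $\pi(\alpha)=\beta$.

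Locally over $Y$, the sheaf $\scrJ\scrO_Z$ is a quotient of some $\scrO_Z^{\oplus m}$. Since $R^1\rho_*\scrO_Z=0$, and $R^2\rho_*$ vanishes on coherent sheaves, it follows that $R^1\rho_*(\scrJ\scrO_Z)=0$. Therefore $\scrO_Y=\rho_*\scrO_Z\to\rho_*\scrO_{D'}$ is surjective, and so both of the maps
\[
\scrO_D\to\rho_*\scrO_{D'}\qquad\text{and}\qquad\scrO_{D'}\to\scrO_\alpha
\]
are surjective. Their kernels have finite support, hence no $\HH^1$, and we obtain surjections
\[
\CC=\HH^0(\scrO_D)\twoheadrightarrow\HH^0(\scrO_{D'})\twoheadrightarrow\HH^0(\scrO_\alpha).
\]
By \eqref{eq:root}, $\alpha$ is a positive root.

\smallskip\noindent
For uniqueness, note that $\scrO_D$ has no non-zero section with finite support, because its sections are constant. So $D$ has no embedded or isolated points. Such a curve on the normal surface $Y$ is determined by its multiplicities along the $C_i$, and these are the coefficients of $\beta$.
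\end{proof}

\section{Curve counting}

\noindent This section shows that the curves found in Proposition~\ref{prop:roots} survive under deformation, and that no others appear.

\subsection{Perturbations}\label{sec:pert}
We recall the definition of $n_\beta$ from \cite[Subsections~2.6, 3.1 and Appendix~A]{NW}. Let $T$ be a small disc with coordinate $t$. A \emph{perturbation} of $f$ is a projective morphism $g\colon\fX\to\fU$ of spaces flat over $T$, with $\fU$ Stein, whose fibres $g_t\colon X_t\to U_t$ satisfy the following.
\begin{itemize}
\item The central fibre $g_0$ is $f$.
\item For $t\neq0$, $X_t$ is smooth and $g_t$ contracts finitely many disjoint $(-1,-1)$-curves to nodes.
\end{itemize}
Representatives are taken small enough that $g$ is an isomorphism outside an analytic subset $\Sigma\subset\fU$ which is finite over $T$, and that $\HH_2(\fX;\ZZ)=\Ach(X)$. Then $n_\beta=n_{\beta,X}$ is the number of contracted curves of class $\beta$ in $X_t$, for small $t\neq0$.

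The definition presupposes that perturbations exist, for which see \cite{Fr} or \cite[Section~2]{BKL}. The proof below applies to every perturbation, and uses nothing about its construction.

\subsection{Gopakumar--Vafa}
We use three general facts.
\begin{enumerate}
\item[(a)] The relative Hilbert scheme of a projective morphism, with fixed Hilbert polynomial, is proper over the base \cite[Section~I.1]{Ko}.
\item[(b)] Let $D\subset X$ be a compact subscheme with ideal $\scrJ_D\subset\scrO_X$. The completed local ring at $D$ of the relative Hilbert scheme of the flat family $\fX\to T$ has the form $\CC[[t,x_1,\dots,x_a]]/(r_1,\dots,r_b)$, where $a=\dim\Hom_X(\scrJ_D,\scrO_D)$ and $b=\dim\Ext^1_X(\scrJ_D,\scrO_D)$ \cite[Section~I.2]{Ko}.
\item[(c)] As $\omega_X$ is trivial, $\Ext^1_X(\scrF,\scrF)$ is Serre dual to $\Ext^2_X(\scrF,\scrF)$ for every coherent sheaf $\scrF$ with compact support \cite{RR}.
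\end{enumerate}
The relative Douady space is constructed in \cite{Po}. Facts (a) and (b) hold for it as they do for schemes, since (a) reduces to the Hilbert scheme of projective space, and (b) only concerns deformations over Artin rings.

\begin{thm}\label{thm:length}
For every $\beta\in\Ach(X)$, we have $n_\beta=\length\Hilb_\beta(X)$.
\end{thm}

\begin{proof}
Let $\fH\to T$ be the relative Hilbert scheme of genus zero curves of class $\beta$ in the fibres of $\fX\to T$. We compute its fibres, then show that it is finite and flat.

By Proposition~\ref{prop:roots}, $\fH_0=\Hilb_\beta(X)$ has at most one point. For $t\neq0$, Lemma~\ref{lem:functions} places any genus zero curve of $X_t$ inside the scheme-theoretic fibre over a node, which is a reduced $(-1,-1)$-curve. The normal bundle of such a curve has no sections, so $\fH_t$ consists of $n_\beta$ reduced points.

By Lemma~\ref{lem:functions} again, every curve parametrised by $\fH$ is a subscheme of a fibre of $g$ over $\Sigma$. Hence $\fH$ is the image of the corresponding relative Hilbert scheme of $g^{-1}(\Sigma)\to\Sigma$. This is proper over $\Sigma$ by (a), and thus over $T$. So $\fH\to T$ is proper, and therefore finite.

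Suppose that $\fH_0$ has a point $D$. Apply $\Hom_X(-,\scrO_D)$ to $0\to\scrJ_D\to\scrO_X\to\scrO_D\to0$. Since $\Hom_X(\scrO_D,\scrO_D)=\HH^0(\scrO_D)$ and $\HH^1(\scrO_D)=\HH^2(\scrO_D)=0$, this gives
\[
\Hom_X(\scrJ_D,\scrO_D)\cong\Ext^1_X(\scrO_D,\scrO_D),
\qquad
\Ext^1_X(\scrJ_D,\scrO_D)\cong\Ext^2_X(\scrO_D,\scrO_D).
\]
By (c) these spaces have the same dimension $a$, so by (b) the completed local ring of $\fH$ at $D$ is
\[
A=\CC[[t,x_1,\dots,x_a]]/(r_1,\dots,r_a).
\]
As $\fH_0$ has only one point, $A/tA$ is Artinian. Thus $r_1,\dots,r_a,t$ is a system of parameters in a regular local ring, and hence a regular sequence. In particular $t$ is not a zero divisor on $A$, so $\fH\to T$ is flat at $D$.

Whether or not $\fH_0$ is empty, the pushforward of $\scrO_{\fH}$ to $T$ is therefore free of finite rank near $0$. Computing this rank at $0$ and at small $t\neq0$ gives $\length\fH_0=n_\beta$.
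\end{proof}

\begin{cor}\label{cor:main}
The classes $\beta\in\Ach(X)$ with $n_\beta\neq0$ are exactly the restricted positive roots.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:length}, $n_\beta\neq0$ if and only if $\Hilb_\beta(X)$ is non-empty. Now apply Proposition~\ref{prop:roots}.
\end{proof}

\begin{remark}
Katz \cite{Ka} defines the GV invariant instead as the virtual count of stable one-dimensional sheaves $\scrF$ of class $\beta$ with $\chi(\scrF)=1$. With that definition no perturbation is needed at all, by the argument of \cite[Proposition~3.3]{Ka}. Stability says that every proper subsheaf of $\scrF$ has $\chi\leq0$. A non-zero section of $\scrF$ generates a subsheaf $\scrO_D$, which has $\chi\geq1$ by Lemma~\ref{lem:functions}, so $\scrF=\scrO_D$ with $D$ of genus zero. Conversely, such a sheaf $\scrO_D$ is stable, since its non-zero quotients have $\chi\geq1$. As $h^0(\scrO_D)=1$ and $h^1(\scrO_D)=0$, the section deforms with the sheaf, uniquely up to scale, and so the moduli space is $\Hilb_\beta(X)$. This has the expected dimension zero, so the virtual count is its length.
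\end{remark}

\section{Applications}\label{sec:apps}

\noindent The proof of Theorem~\ref{intro:main} is now complete. This section deduces Theorems~1.3 and~1.5 of \cite{NW} from it.

\subsection{Gromov--Witten: the pole locus}
For $x\in\HH^2(X;\CC)$, put $q^\beta=\exp(2\pi\sqrt{-1}\,x\cdot\beta)$. By deformation invariance and the Aspinwall--Morrison formula \cite{Vo}, the genus zero Gromov--Witten invariants of $X$ are $N_\beta=\sum_{d\mid\beta}n_{\beta/d}/d^3$. Summing a geometric series, the quantum potential on classes $\gamma_1,\gamma_2,\gamma_3\in\HH^2(X;\CC)$ is
\[
\Phi_x(\gamma_1,\gamma_2,\gamma_3)
=\sum_{\beta\neq0}N_\beta\,q^\beta\prod_{j=1}^3(\gamma_j\cdot\beta)
=\sum_{\beta\neq0}n_\beta\,\frac{q^\beta}{1-q^\beta}\prod_{j=1}^3(\gamma_j\cdot\beta).
\]
The last sum is finite, and so is meromorphic in $x$.

\begin{cor}\label{cor:poles}
The pole locus of $\Phi$ is the union of the hyperplanes $\{x\cdot\beta=m\}$, where $\beta$ is a restricted positive root and $m\in\ZZ$.
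\end{cor}

\begin{proof}
By Corollary~\ref{cor:main} there are no other poles, so we need only exclude cancellation. Let $x$ lie in the union, let $\gamma$ be ample, and consider $s\mapsto\Phi_{x+s\gamma}(\gamma,\gamma,\gamma)$. Its residue at $s=0$ is
\[
\frac{-1}{2\pi\sqrt{-1}}\sum_{x\cdot\beta\in\ZZ}n_\beta\,(\gamma\cdot\beta)^2,
\]
and the sum is positive by Corollary~\ref{cor:main}.
\end{proof}

This union is the complexification of the infinite arrangement in \cite[Theorem~1.3]{NW}.

\subsection{GV invariants under flop}
Let $X^+\to U$ be the flop of $X$ at $C_i$. Write $C_i^+$ for the flopped curve, and $C_k^+$ for the strict transform of $C_k$ when $k\neq i$. For $k\neq i$ set
\[
\lambda_k=\max\{m\mid C_k+mC_i\text{ is a restricted positive root}\},
\]
and define $\Msf_i\colon\Ach(X^+)\to\Ach(X)$ by $C_i^+\mapsto-C_i$ and $C_k^+\mapsto C_k+\lambda_kC_i$.

\begin{cor}\label{cor:flop}
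We have $n_{mC_i^+,X^+}=n_{mC_i,X}$ for all $m$, and $n_{\beta,X^+}=n_{\Msf_i\beta,X}$ for all $\beta\notin\ZZ C_i^+$.
\end{cor}

The proof reduces to the Atiyah flop in the usual way, as in \cite{LR}, and then uses Corollary~\ref{cor:main} to identify the matrix.

\begin{proof}
Let $L\mapsto L^+$ be the strict transform of line bundles, and let $\Msf\colon\Ach(X^+)\to\Ach(X)$ be the dual isomorphism, so that $L\cdot\Msf\beta=L^+\cdot\beta$. If $L\cdot C_i=0$, then $L$ and $L^+$ are pulled back from the same line bundle on the contraction of $C_i$. Hence $\Msf C_i^+$ and $\Msf C_k^+-C_k$ lie in $\ZZ C_i$. Since $\Msf$ is invertible, and the flop reverses the sign of the degree on $C_i$, there are integers $\mu_k$ with
\[
\Msf C_i^+=-C_i,\qquad \Msf C_k^+=C_k+\mu_kC_i\quad(k\neq i).
\]

Choose a perturbation $\fX\to\fU$. By \cite[Theorem~11.10]{KoM}, a terminal $3$-fold flop extends over any flat deformation, compatibly with base change. This gives a perturbation $\fX^+\to\fU$ of $X^+\to U$, with the same target. Line bundles extend from the central fibres to the total spaces, by the exponential sequence, and strict transform commutes with restriction to fibres. Over each node of $U_t$ lie one curve $\Gamma\subset X_t$ and one curve $\Gamma^+\subset X_t^+$. The two small resolutions of that node either agree or differ by the Atiyah flop, so $\Msf[\Gamma^+]=\pm[\Gamma]$. Counting nodes,
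\[
n_{\beta,X^+}+n_{-\beta,X^+}=n_{\Msf\beta,X}+n_{-\Msf\beta,X}.
\]
A class with a negative coefficient has GV invariant zero. Taking $\beta=mC_i^+$ therefore proves the first claim. If $\beta\notin\ZZ C_i^+$, then $\beta$ and $\Msf\beta$ have the same non-zero coefficient at some $k\neq i$, and it follows that $n_{\beta,X^+}=n_{\Msf\beta,X}$.

In particular, the invariant of $C_k+mC_i$ on $X$ equals that of $C_k^++(\mu_k-m)C_i^+$ on $X^+$. The latter is zero when $m>\mu_k$, and is non-zero when $m=\mu_k$ by Corollary~\ref{cor:main} for $X^+$. Corollary~\ref{cor:main} for $X$ now gives $\mu_k=\lambda_k$, so $\Msf=\Msf_i$.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, flopping $C_8$ gives $\lambda_3=1$, because $11$ is the largest class of the form $1b$ on the list. This agrees with \cite[Example~5.5]{NW}. Flopping $C_3$ gives $\lambda_8=4$.
\end{example}

\begin{remark}
The matrix $\Msf_i$ is the one in \cite[Theorem~1.5]{NW}. Let $\ell_I$ and $\ell$ be the longest elements of the parabolic subgroups for $I$ and $I\cup\{i\}$. The matrix there is defined by applying $\pi\circ\ell_I\ell=\pi\circ\ell$ to the simple roots $\alpha_k$ and $-\ell\alpha_i$, which represent $C_k^+$ and $C_i^+$. It therefore sends $C_i^+$ to $-C_i$. The involution $\ell$ permutes the roots of the form $\alpha_k+\sum_{j\in I\cup\{i\}}a_j\alpha_j$, in which necessarily $a_j\geq0$, and it makes each such $\alpha_j$ negative. Hence $\ell\alpha_k$ is the largest of these roots, and $\pi(\ell\alpha_k)=C_k+\lambda_kC_i$.
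\end{remark}

\end{document}
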